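# Spin-parity ordering of hadronic molecules and the partners of the Ξ(2030)

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ξ(2030) has been interpreted as a $P$-wave vector meson–baryon ($VB$) molecule with $J^P=5/2^+$, accompanied by four states with $J^P=1/2^\pm,3/2^\pm$. That spectrum was obtained numerically, with a different cutoff for each state. We determine exactly which partners such a molecule must have. We prove two ordering theorems for any number of coupled channels, arbitrary hadron spins and arbitrary local forces, tensor forces included. If $S$ is the largest total spin, each level with $J\ge S+1$ lies above the corresponding level with spin $J-1$ and opposite parity. For $S\ge1$, the lowest level of each parity has $J\le S$. A $5/2^+$ $VB$ molecule therefore requires a lighter $3/2^-$ state and a $1/2^+$ or $3/2^+$ state that is no heavier, and no other partner is forced. The $3/2^-$ gap is at least $\big(4-\sqrt{34-12\sqrt6}\,\big)\langle1/(2\mu r^2)\rangle$, and this constant is optimal. The results persist for spin-orbit forces in an explicit range, which we verify for one-boson exchange in the $\bar K^*\Sigma$ channel. In these models a molecular Ξ(2030) excludes the Ξ(2120) as the lowest $3/2^-$ molecule. For a radius of 1 fm it requires a $3/2^-$ state below 1963 MeV.

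## I. INTRODUCTION

Many hadrons found in recent decades lie near two-hadron thresholds and are candidates for molecules [1,2]. Most are assigned to $S$ waves. A $P$-wave assignment needs more attraction, and the same attraction acts in the other partial waves. It is therefore natural to ask which states must accompany a $P$-wave molecule.

The Ξ(2030) is a good test case. Its mass is $2025\pm5$ MeV [1], about 62 MeV below the $\bar K^*\Sigma$ threshold. The data favor $J\ge5/2$ [3], and its decays are hard to describe with a pure three-quark configuration [4]. Huang *et al.* obtained a $5/2^+$ $\bar K^*\Sigma$ state from a quasipotential equation [5].

Hei and Huang [6] then solved the Schrödinger equation for the channels $\bar K^*\Sigma/\rho\Xi/\bar K^*\Lambda/\phi\Xi/\omega\Xi$ in the one-boson-exchange (OBE) model. They found a $5/2^+$ state that is more than 99% $\bar K^*\Sigma$, and four further states with $J^P=1/2^\pm,3/2^\pm$. They suggested that one of these is the Ξ(2120), with $3/2^-$ favored by Ref. [7]. The five states appear at cutoff parameters ranging from $\alpha=2.0$ to $4.0$, so the spectrum of a single Hamiltonian was left open. A later calculation of decay widths supported the $5/2^+$ assignment [8].

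Recent surveys of $P$-wave molecules also treat each $J^P$ numerically [9,10], and $P$-wave poles have been seen to accompany deeply bound $S$ waves [11]. For a central force this follows from the textbook ordering $E(n,L)<E(n,L+1)$ [12]. That argument does not apply when tensor forces mix partial waves and act differently in each $J^P$. Exact orderings are known in other settings, such as the Lieb–Mattis theorem for spin systems [13] and Iwahara's recent theorem for the planar $2\times2$ Jahn–Teller potential [14]. We know of no such result for hadrons with general spin-dependent forces.

In this work we prove such orderings and use them to find the complete list of forced partners of a $5/2^+$ molecule. We work in the body-fixed frame, which is standard for diatomic molecules [15] and has been used for heavy hybrids [16]. The new ingredients are two maps between different $J^P$ sectors that preserve the potential energy and do not raise the centrifugal energy.

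Section II derives the inequalities. Section III shows that they are optimal and applies them to the Ξ baryons. Section IV is a summary.

## II. THEORETICAL FORMALISM

### A. Hamiltonian

Consider finitely many two-hadron channels $i$, each with a definite total spin $S_i$ and intrinsic parity $\eta_i$. Let $S=\max_iS_i$. We take

$$
H=\vec p\cdot A(r)\,\vec p+V(\vec r)+Z(r)\,\vec L\cdot\vec S .\tag{1}
$$

Here $V(\vec r)$ is any bounded Hermitian matrix in channel and spin space that respects rotations and parity. It contains the thresholds and all central, spin-spin, tensor and transition potentials.

The bounded Hermitian matrices $A$ and $Z$ commute with $\vec S$ and with the intrinsic parity, and $A$ has a positive lower bound. Usually $A=\mathrm{diag}(1/2\mu_i)$, with $\mu_i$ the reduced masses. An $r$-dependent $A$ allows for recoil terms. We assume

$$
0\le r^2Z(r)\le2A(r),\tag{2}
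$$

which includes $Z=0$.

Let $E_n(J^P)$ be the $n$th min-max value of $H$ in the sector $J^P$ at fixed $J_z=M$. It is the mass of the $n$th bound state if that state exists, and the continuum threshold otherwise. Let $N(J^P;E)$ be the largest dimension of a subspace of this sector on which $\langle H\rangle<E$. Below threshold, $N$ counts the levels lighter than $E$.

Let the rotation $\mathcal R$ take $\hat z$ to $\hat r$, and let $U(\mathcal R)$ be its action on the spins. A state of spin $J$ can be written as [15]

$$
\psi(\vec r)=\sqrt{\frac{2J+1}{4\pi}}\;\frac1r\sum_\lambda D^{J*}_{M\lambda}(\mathcal R)\,U(\mathcal R)\,u_\lambda(r).\tag{3}
$$

The components $u_{i\lambda}$ have spin projection $\lambda$ along $\hat r$, with $|\lambda|\le\min(J,S_i)$. The squared norm is $\int u^\dagger u\,dr$.

The partial wave $^{2S_i+1}L_J$ has $u_{i\lambda}\propto\langle L0\,S_i\lambda|J\lambda\rangle$. The symmetry of these coefficients shows that parity acts as

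$$
(Pu)_{i\lambda}=\eta_i(-1)^{J-S_i}u_{i,-\lambda}.\tag{4}
$$

The operator $\vec L^2=(\vec J-\vec S)^2$ becomes a matrix $K_J$, diagonal in $i$ and tridiagonal in $\lambda$:

$$
\begin{aligned}
(K_J)_{\lambda\lambda}&=J(J+1)+S_i(S_i+1)-2\lambda^2,\\
(K_J)_{\lambda,\lambda+1}&=-f_J(\lambda)f_{S_i}(\lambda),\qquad f_j(\lambda)=\sqrt{(j+\tfrac12)^2-(\lambda+\tfrac12)^2}.
\end{aligned}\tag{5}
$$

Put $\tilde Z=r^2Z/2$ and $C_J=J(J+1)-S_i(S_i+1)$. Since $2\vec L\cdot\vec S=C_J-K_J$, the energy is

$$
\langle H\rangle=h_0[u]+\int\frac{dr}{r^2}\,u^\dagger\big[(A-\tilde Z)K_J+\tilde Z\,C_J\big]u,\tag{6}
$$

$$
h_0[u]=\int dr\,\Big[\big(u'-\tfrac ur\big)^\dagger A\big(u'-\tfrac ur\big)+u^\dagger V(r\hat z)\,u\Big].\tag{7}
$$

By Hardy's inequality, the form domain is $u\in H^1_0(0,\infty)$ for every $J$.

Two properties of $h_0$ drive the proofs. It does not depend on $J$. It also does not mix different $\lambda$, because $V(r\hat z)$ commutes with $S_z$. In Eq. (6), $A-\tilde Z$ and $\tilde Z$ are nonnegative by Eq. (2), and they commute with $K_J$ and $C_J$.

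### B. Levels of opposite parity

**Theorem 1.** For all $J\ge S$, both parities and all $n$,

$$
E_n(J^P)\le E_n\big((J+1)^{-P}\big).\tag{8}
$$

The inequality is strict if the right side is a bound level.

*Proof.* For $J\ge S$ the sectors $J$ and $J+1$ have the same components $u_{i\lambda}$. Map a state of spin $J+1$ to the state of spin $J$ with the same $u$. This preserves the norm and $h_0$, and it reverses the parity by Eq. (4).

The matrix $K_{J+1}-K_J$ has diagonal entries $2(J+1)$ and off-diagonal entries $-b_\lambda$, where

$$
b_\lambda=f_{S_i}(f_{J+1}-f_J)=\frac{2(J+1)f_{S_i}}{f_{J+1}+f_J}.
$$

The ratio $f_j/(j+\frac12)$ is nondecreasing in $j$. Hence $f_{J+1}+f_J\ge2(J+1)f_{S_i}/(S_i+\frac12)$, and so $0\le b_\lambda\le S_i+\frac12$. Each row has at most two off-diagonal entries, which gives

$$
K_{J+1}-K_J\ge2(J-S)+1 .\tag{9}
$$

The same lower bound holds for $C_{J+1}-C_J=2(J+1)$. The map therefore lowers the energy by at least $(2J-2S+1)\langle A/r^2\rangle$, and the min-max principle gives Eq. (8). Strictness follows because $\langle A/r^2\rangle$ has a positive minimum on the normalized states in the span of the first $n$ eigenfunctions. ∎

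### C. Levels of equal parity

A stretched $P$ wave has $J=S+1$. Theorem 1 compares it with an $S$ wave. We now compare it with the other $P$ waves, and for this the state must be split between two sectors.

**Theorem 2.** For $S\ge1$, both parities and every $E$,

$$
N\big((S+1)^P;E\big)\le N(S^P;E)+N\big((S-1)^P;E\big).\tag{10}
$$

*Proof.* For $|\lambda|\le S$ define

$$
v_\lambda=\sqrt{(S+1)^2-\lambda^2},\qquad
t_\lambda=\frac{\sqrt{2S+1}\,\lambda}{S\,v_\lambda},\qquad
s_\lambda=\frac{(S+1)\sqrt{S^2-\lambda^2}}{S\,v_\lambda}.\tag{11}
$$

These satisfy $t_\lambda^2+s_\lambda^2=1$ and $s_{\pm S}=0$. Map a state $u$ of spin $S+1$ to the pair $(tu,su)$, where $tu$ has spin $S$ and $su$ has spin $S-1$. Since $t$ is odd in $\lambda$ and $s$ is even, Eq. (4) shows that both have the parity of $u$.

The map preserves the total norm. It also satisfies $h_0[tu]+h_0[su]=h_0[u]$, because $h_0$ does not mix different $\lambda$. The $C_J$ term decreases by

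$$
d_\lambda=(S+1)(S+2)-t_\lambda^2S(S+1)-s_\lambda^2S(S-1)>0 .
$$

It remains to prove that

$$
Q=K_{S+1}-tK_St-sK_{S-1}s\ge0 .\tag{12}
$$

In channel $i$, the diagonal entries of $Q$ are the numbers $d_\lambda$, which do not depend on $S_i$. Its off-diagonal entries are $-f_{S_i}(\lambda)e_\lambda$, with

$$
e_\lambda=f_{S+1}-t_\lambda t_{\lambda+1}f_S-s_\lambda s_{\lambda+1}f_{S-1}\ \ge\ f_{S+1}-f_S>0 .
$$

Here we used $f_{S-1}\le f_S$ and the Cauchy–Schwarz inequality.

First let $S_i=S$. The vectors $v_\lambda$, $t_\lambda v_\lambda\propto\lambda$ and $s_\lambda v_\lambda\propto\sqrt{S^2-\lambda^2}$ are the $P$-wave vectors for $J=S+1$, $S$ and $S-1$. Substitution in Eq. (5) confirms that

$$
K_{S+1}v=2v,\qquad K_S(tv)=2tv,\qquad K_{S-1}(sv)=2sv .
$$

Hence $Qv=2(1-t^2-s^2)v=0$. Using this relation to eliminate $d_\lambda$, we obtain for any vector $x$

$$
x^\dagger Qx=\sum_{\lambda=-S}^{S-1}f_S(\lambda)\,e_\lambda\,v_\lambda v_{\lambda+1}\left|\frac{x_\lambda}{v_\lambda}-\frac{x_{\lambda+1}}{v_{\lambda+1}}\right|^2\ge0 .\tag{13}
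$$

Now let $S_i<S$. Then $0\le f_{S_i}\le f_S$. So $x^\dagger Qx$ is at least the value of Eq. (13) on the vector $(|x_\lambda|)$ padded with zeros. This proves Eq. (12).

We have thus embedded $(S+1)^P$ isometrically in $S^P\oplus(S-1)^P$ without raising the energy, which gives Eq. (10). ∎

For $J\ge S+2$, two applications of Theorem 1 lower $J$ by two units at fixed parity. Together with Theorem 2, this shows that **for $S\ge1$ the lowest level of each parity occurs at some $J\le S$.**

Neither restriction on $J$ can be relaxed. A force that attracts only the components with $|\lambda|=S$ binds no state with $J<S$, and binds states with $J=S$ if it is strong enough.

### D. The $VB$ system

For $VB$ channels $S=3/2$ and $\eta_i=-1$. We now add the baryon spin-orbit force used in Ref. [6],

$$
H_{VB}=H+W(r)\,\vec\sigma\cdot\vec L,\tag{14}
$$

and take $A$, $Z$ and $W$ to be bounded Hermitian matrices in flavor-channel space.

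After Eq. (4) is imposed, each flavor channel has three components $(a,b,c)$, with $(S_i,|\lambda|)=(\frac32,\frac32),(\frac32,\frac12),(\frac12,\frac12)$. We label the sectors by $\xi=(-1)^{J-1/2}P\,(J+\frac12)$. Thus $\xi=1,2,3$ are $1/2^+,3/2^-,5/2^+$, and $\xi=-1,-2,-3$ are $1/2^-,3/2^+,5/2^-$.

With $j=\sqrt{\xi^2-1}$, the matrices of $\vec L^2$ and $\vec\sigma\cdot\vec L$ are

$$
K(\xi)=\begin{pmatrix}\xi^2-1&-\sqrt3\,j&0\\-\sqrt3\,j&\xi^2-2\xi+3&0\\0&0&\xi^2+\xi\end{pmatrix},\qquad
O(\xi)=\frac13\begin{pmatrix}-3&\sqrt3\,j&-\sqrt6\,j\\\sqrt3\,j&2\xi-7&\sqrt2(1+\xi)\\-\sqrt6\,j&\sqrt2(1+\xi)&1+\xi\end{pmatrix}.\tag{15}
$$

For $|\xi|=1$ the component $a$ is absent. The matrix $O$ follows from $\vec\sigma\cdot\vec L=\vec\sigma\cdot\vec J-\vec\sigma\cdot\vec S$. In the $^{2S+1}L_J$ basis it reproduces, up to phases, the spin-orbit matrices tabulated in Ref. [6].

**Theorem 3.**

(a) If $Z=0$ and $-\frac74A\le r^2W\le\frac{11}2A$, then $E_n(3/2^-)\le E_n(5/2^+)$, strictly if the right side is a bound level.

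(b) Suppose that

$$
W\ge0,\qquad Z\ge0,\qquad r^2\big(\tfrac27W+\tfrac12Z\big)\le A .\tag{16}
$$

Then $N(5/2^+;E)\le N(3/2^+;E)+N(1/2^+;E)$ for every $E$. Moreover, for each normalized $5/2^+$ state there is a $3/2^-$ state with the same channel probabilities and

$$
\langle H_{VB}\rangle_{3/2^-}\le\langle H_{VB}\rangle_{5/2^+}-c_0\Big\langle\frac A{r^2}\Big\rangle_{5/2^+},\qquad c_0=4-\sqrt{34-12\sqrt6}\simeq1.854 .\tag{17}
$$

*Proof.* Let $d=\sqrt8-\sqrt3$, so that $d^2=11-4\sqrt6$. For a number $w$, the map of Theorem 1 lowers $K+wO$ by

$$
\Delta_1(w)=\begin{pmatrix}5&\frac{(w-3)d}{\sqrt3}&-\sqrt{\frac23}\,dw\\[2pt]\frac{(w-3)d}{\sqrt3}&3+\frac{2w}3&\frac{\sqrt2\,w}3\\[2pt]-\sqrt{\frac23}\,dw&\frac{\sqrt2\,w}3&6+\frac w3\end{pmatrix}.\tag{18}
$$

At $w=0$ its eigenvalues are $6$ and $4\pm\sqrt{1+3d^2}$, and the smallest is $c_0$. Its determinant is

$$
\det\Delta_1(w)=90+25w-d^2(18-11w+2w^2+w^3),
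$$

with zeros at $w\simeq-5.79$, $-1.77$ and $5.56$. Hence $\Delta_1(w)$ is positive definite for $w_-\le w\le w_+$, where $w_-=-\frac74$ and $w_+=\frac{11}2$.

Under the hypothesis of (a), we can write $A=X_-+X_+$ and $r^2W=w_-X_-+w_+X_+$ with matrices $X_\pm\ge0$. The energy is then lowered by the expectation value of

$$
r^{-2}\big[X_-\otimes\Delta_1(w_-)+X_+\otimes\Delta_1(w_+)\big],
$$

which is positive. This proves (a).

For (b), write $A=X_0+X_1+X_2$ with $X_1=\frac27r^2W$ and $X_2=\frac12r^2Z$. All three matrices are nonnegative by Eq. (16). The angular part of the Hamiltonian is

$$
r^{-2}\big[X_0\otimes K+X_1\otimes(K+\tfrac72O)+X_2\otimes C_J\big].\tag{19}
$$

The map of Theorem 1 lowers the three spin matrices by $\Delta_1(0)$, $\Delta_1(\frac72)$ and $5$. The leading principal minors of $\Delta_1(\frac72)-2$ are $3$, $10-d^2/12$ and $\frac{87}2-\frac{243}8d^2\simeq6.99$, all positive. So each of the three differences is at least $c_0$, which proves Eq. (17).

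The map of Theorem 2 sends $(a,b,c)$ to $(a,tb,tc)$ in $3/2^+$ and $(sb,sc)$ in $1/2^+$, with $t^2=2/27$ and $s^2=25/27$. In the variables $(a,\,b/\sqrt6,\,c/\sqrt3)$ it lowers $K+wO$ by $5\Delta_2(w)$, where

$$
\Delta_2(w)=\begin{pmatrix}1&\frac{2w}3-2&-\frac{2w}3\\[2pt]\frac{2w}3-2&4+\frac{16w}9&\frac{8w}9\\[2pt]-\frac{2w}3&\frac{8w}9&6+\frac{4w}9\end{pmatrix}.\tag{20}
$$

The leading principal minors are $1$, $\frac{4w}9(10-w)$ and $\frac{4w}9(60-2w-4w^2)$. They are positive at $w=\frac72$, and $\Delta_2(0)\ge0$ by Theorem 2. The $C_J$ term also decreases. Thus no term of Eq. (19) increases, and the counting inequality follows. ∎

Some restriction on $W$ is unavoidable. For a central $V$ and $r^2W=wA$, the barrier in $^4P_{5/2}$ is proportional to $2+w$. It drops below the $S$-wave value when $w<-2$.

## III. RESULTS AND DISCUSSIONS

### A. The complete list of forced partners

By Theorem 3(b), a $5/2^+$ bound state implies

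$$
E_1(3/2^-)<E_1(5/2^+),\qquad\min\{E_1(1/2^+),E_1(3/2^+)\}\le E_1(5/2^+).\tag{21}
$$

We now show that nothing more is forced.

Take one flavor channel with $A=1/2\mu$ and $W=Z=0$, confined to a spherical shell. Inside the shell let $V$ be a constant plus $G/(2\mu r^2)$, where $G$ is a real diagonal matrix on $(a,b,c)$. Any such $G$ defines a local potential that respects rotations and parity.

Each eigenvalue $\ell$ of $K(\xi)+G$ gives a scalar radial problem with barrier $\ell/(2\mu r^2)$, whose lowest level increases strictly with $\ell$. The walls can be replaced by high finite barriers without changing any strict inequality between the low levels.

Choose $G=\mathrm{diag}(\gamma,0,10)$ with small $\gamma$. First-order perturbation theory gives the lowest eigenvalues in Table I.

**Table I.** Lowest eigenvalue $\ell$ of $K(\xi)+G$, to first order in $\gamma$.

| $J^P$ | $3/2^-$ | $1/2^+$ | $5/2^+$ | $3/2^+$ | all others |
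|---|---|---|---|---|---|
| $\ell$ | $\gamma/2$ | $2$ | $2+2\gamma/5$ | $2+9\gamma/10$ | $\ge6-\lvert\gamma\rvert$ |

For $\gamma>0$, only the sectors $3/2^-$ and $1/2^+$ have a level at or below the lowest $5/2^+$ level. For $\gamma<0$, only $3/2^-$ and $3/2^+$ do. Combining these examples with Eq. (21) gives the classification:

> A set of other sectors is guaranteed to contain a level at or below the lowest $5/2^+$ bound state if and only if it includes $3/2^-$, or includes both $1/2^+$ and $3/2^+$.

Among the four partners of Ref. [6], the $3/2^-$ state is therefore compulsory, and so is one of the two positive-parity states. The $1/2^-$ state is not.

The constant $c_0$ is also optimal. The eigenvector $x=(x_a,x_b,0)$ of $\Delta_1(0)$ with eigenvalue $c_0$ has $x_a,x_b>0$. Choose $G_{aa}$ and $G_{bb}$ so that $[K(2)+G]x=0$, and take $G_{cc}=10$. Then $[K(3)+G]x=c_0x$. Both matrices have a negative $ab$ entry, so $x$ is the lowest eigenvector of both. As the shell shrinks to a radius $r_0$, the gap tends to $c_0/(2\mu r_0^2)$, which saturates Eq. (17).

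### B. The OBE interaction

For OBE models with local potentials and no spin-orbit term, the theorems hold at every cutoff and for any number of channels. When a spin-orbit term is present, only $A$ and $W$ have to be examined. We do this for the $I=1/2$ $\bar K^*\Sigma$ channel, with the couplings and form factor of Ref. [6].

The vector and tensor coefficients $(x_v,y_v)$ are $(2,2F)$ for $\rho$, $(1,D)$ for $\omega$ and $(-1,0)$ for $\phi$, with $F=0.82$, $D=2.4$ and overall coupling $g=4.64$. We use GeV units, with $m\equiv m_{K^*}=0.894$, $M_\Sigma=1.193$, $m_\rho=m_\omega=0.78$ and $m_\phi=1.02$. The cutoffs are $m_v+\delta$, with $\delta=0.22\alpha$.

The Yukawa function with two monopole form factors, and its derivative, are

$$
\begin{aligned}
Y_v(r)&=\frac1{8\pi}\int_{m_v}^{m_v+\delta}d\nu\,\Big(1-\frac{m_v^2}{\nu^2}\Big)(1+\nu r)e^{-\nu r},\\
h_v(r)&\equiv-\frac{Y_v'}r=\frac1{8\pi}\int_0^\delta dz\,z(2m_v+z)e^{-(m_v+z)r}.
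\end{aligned}\tag{22}
$$

The first formula is checked by differentiating the regulated propagator with respect to the cutoff. It gives $Y_v(0)=\delta^2/[8\pi(m_v+\delta)]$.

Put $Y=3Y_\rho-Y_\phi$ and $h=3h_\rho-h_\phi$. The central potential is $-g^2Y$, and the standard Breit reduction [17] gives

$$
A=\frac1{2\mu}-\beta g^2Y,\qquad
W=g^2\sum_v\Big[\frac{x_v+2y_v}{4M_\Sigma^2}+\frac{x_v+y_v}{2mM_\Sigma}\Big]h_v=g^2(5.247\,h_\rho-0.644\,h_\phi).\tag{23}
$$

The static approximation has $\beta=0$. The spin-independent $\vec k^2$ terms kept in Ref. [6] correspond to

$$
\beta=\beta_0=\frac1{mM_\Sigma}+\frac1{4M_\Sigma^2}=1.113 .
$$

The spin-spin and tensor potentials, including those from $\pi$ and $\eta$ exchange, belong to $V$ and need not be evaluated.

Let $k=m_\phi/m_\rho\simeq1.308$. Equation (22) gives $h_\phi\le kh_\rho$ and $|h_\phi'|\le k^2|h_\rho'|$. Since $k^2<3$, the function $h$ is positive and decreasing. Therefore

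$$
0\le W\le2.61\,g^2h,\qquad r^2h(r)\le2\int_0^rr'h(r')\,dr'=2[Y(0)-Y(r)].
$$

The inequality $x^2e^{-x}\le4/e^2$ also gives $r^2h_\rho\le4Y_\rho(0)/e^2$. Combining these estimates,

$$
r^2W\le2.85\,g^2Y_\rho(0),\qquad r^2W\le4.7\,[A(r)-A(0)]\quad(\beta=\beta_0).\tag{24}
$$

Both $Y(0)$ and $Y_\rho(0)$ increase with $\alpha$. There are three consequences.

1. For $\beta=0$ and $\alpha\le8$, we have $r^2W<3.0<\frac72A$. All of Theorem 3 applies.
2. For $\beta=\beta_0$ and $\alpha\le3.8$, we have $A(0)>0.09$ and $r^2W<1.06$. Then $A/(r^2W)\ge0.09/1.06+1/4.7>2/7$, and again all of Theorem 3 applies.
3. For $\beta=\beta_0$, Theorem 3(a) applies at every cutoff with $A(0)>0$, since $4.7<11/2$.

For $\beta=\beta_0$, $A(0)$ changes sign at $\alpha_c\simeq4.1$. Above $\alpha_c$ the Hamiltonian is unbounded below in every sector: a rapidly oscillating $u$ supported where $A<0$ has arbitrarily negative energy. Thus the $3/2^-$ state lies below the $5/2^+$ state throughout the stable range $\alpha<\alpha_c$.

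The $5/2^+$ solutions of Ref. [6] occur at $\alpha=3.8$–$4.1$, just where $A(0)$ approaches zero. They are bound by 6–23 MeV, short of the 62 MeV required. This suggests that their binding comes from the near cancellation of the kinetic term. We have not reproduced that calculation, so this diagnosis is not a proof.

### C. Mass of the $3/2^-$ partner

Now consider all five channels, with constant reduced masses and Eq. (16). The reduced masses lie between $\mu_{\min}\simeq490$ MeV and $\mu_{\max}\simeq575$ MeV.

The Ξ(2030) is slightly above the $\bar K^*\Lambda$ threshold at 2010 MeV. This does not obstruct Eq. (17), which holds for any normalizable wave function, including a quasibound solution in a Gaussian basis. Let that wave function have mean mass $M_5$ and root-mean-square separation $r_{\rm rms}$. The Cauchy–Schwarz inequality gives

$$
E_1(3/2^-)\le M_5-\frac{c_0}{2\mu_{\max}r_{\rm rms}^2}\le M_5-62\ \text{MeV}\,\Big(\frac{1\ \text{fm}}{r_{\rm rms}}\Big)^2 .\tag{25}
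$$

For $M_5=2025$ MeV and $r_{\rm rms}<2$ fm, this is below all five thresholds. The partner is then a true bound state of the five-channel Hamiltonian. For $r_{\rm rms}=1$ fm it lies below 1963 MeV.

The radius can be replaced by information on the tail of the force. Let $u$ be a $5/2^+$ eigenstate of the Hamiltonian restricted to the four closed channels. Let its mass $M_5$ lie $\epsilon$ below the $\bar K^*\Sigma$ threshold. Denote by $\mathcal U(r)$ the full radial potential matrix, including the thresholds and the centrifugal and spin-orbit terms. Suppose that

$$
\mathcal U(r)\ge M_5+\epsilon\qquad\text{for }r>R .
$$

This says that beyond $R$ the attraction does not overcome the barrier. A pion tail is allowed.

The function $\chi=A^{1/2}u$ obeys $\chi''=A^{-1/2}(\mathcal U-M_5)A^{-1/2}\chi$. Hence $|\chi|''\ge\kappa^2|\chi|$ for $r>R$, where $\kappa^2=2\mu_{\min}\epsilon$. The quantity $(|\chi|'+\kappa|\chi|)e^{-\kappa r}$ is then nondecreasing. It cannot be positive, since $|\chi|$ would grow exponentially. So $|\chi|'\le-\kappa|\chi|$, and

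$$
\int_r^\infty|\chi|^2dr'\le\frac{|\chi(r)|^2}{2\kappa}\qquad(r\ge R).
$$

Integrating from $R$ to infinity shows that the mean of $r$ with weight $|\chi|^2$ is at most $R+1/(2\kappa)$. We also have $\int|\chi|^2dr\ge1/(2\mu_{\max})$. Jensen's inequality and Eq. (17) now give, for the full five-channel Hamiltonian,

$$
E_1(3/2^-)\le M_5-\frac{c_0}{2\mu_{\max}\,[R+1/(2\kappa)]^2}.\tag{26}
$$

For $\epsilon=62$ MeV, $1/(2\kappa)<0.41$ fm. The resulting limits are listed in Table II.

**Table II.** Upper limits on the $3/2^-$ mass for $M_5=2025$ MeV.

| $R$ (fm) | 0.6 | 1.0 | 1.5 |
|---|---|---|---|
| Limit (MeV) | 1965 | 1994 | 2009 |

### D. Consequences for the Ξ spectrum

The Ξ(2030) and Ξ(2120) cannot be the lowest $5/2^+$ and $3/2^-$ levels of one Hamiltonian in our class. This excludes the pairing considered in Refs. [5,6]. The conclusion does not depend on where the thresholds lie.

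Under Eq. (16), a molecular Ξ(2030) needs two further states that are no heavier than itself, one of each parity. Among the listed states [1], the candidates for the $3/2^-$ partner are the Ξ(1820) and the Ξ(1950), whose spin and parity are unknown. The positive-parity partner has no established candidate above the Ξ(1530).

The order in which states bind in Ref. [6] agrees with Eq. (21). The $3/2^-$ state appears at $\alpha=2.0$, the $3/2^+$ at $3.2$ and the $5/2^+$ at $3.8$. However, the shallow $3/2^-$ solution and the $5/2^+$ solution belong to different Hamiltonians.

In Ref. [5] the order is reversed. The $5/2^+$ state is at 2031 MeV for a cutoff of 1.3 GeV, while the $3/2^-$ state moves from 2070 to 2050 MeV between cutoffs of 1.2 and 1.4 GeV. That calculation uses a relativistic, nonlocal kernel. Theorem 3 shows that no potential in our class can reproduce its spectrum.

Our results have the following limits.

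- They concern bound levels and mean energies. They do not control the widths and pole shifts caused by open pseudoscalar–baryon channels.
- They do not cover a three-quark core, energy-dependent kernels or spin-dependent $\vec k^2$ terms. The last include the $\vec k\cdot\vec\epsilon$ terms in the amplitudes of Ref. [6], which we left out of Eq. (23).
- We checked the spin-orbit conditions only in the dominant $\bar K^*\Sigma$ channel. For a five-channel model with spin-orbit forces, they are explicit matrix inequalities to be checked at each $r$.

## IV. SUMMARY

We have proved two ordering theorems for two-hadron systems with arbitrary local interactions. For $J\ge S$, the levels rise along each sequence $J^P,(J+1)^{-P},(J+2)^P,\ldots$. For $S\ge1$, the lowest level of each parity has $J\le S$. The proofs do not use the hadron species, so they apply equally to heavy pentaquarks, meson pairs and dibaryons.

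For the $VB$ system, these theorems replace a cutoff-dependent list of partners by an exact one. A $5/2^+$ molecule requires a lighter $3/2^-$ state and a $1/2^+$ or $3/2^+$ state that is no heavier, and it requires nothing else. The $3/2^-$ gap obeys Eq. (17) with an optimal constant.

The molecular interpretation of the Ξ(2030) should therefore be tested below its mass, and not through the Ξ(2120). A spin-parity measurement of the Ξ(1950) and a search for a positive-parity Ξ below 2030 MeV would be the most direct tests.
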